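\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\G{\Gamma}
\def\BG{\bar\Gamma}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Optimal fluxes and the Gyroid]{Re-gauging, Fermi surfaces and optimal fluxes for graph Hamiltonians and the failure of Lieb's rule on the Gyroid wire network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which magnetic field minimizes the energy of a half-filled graph Hamiltonian. Lieb's rule predicts zero flux through elementary rings of length $2$ modulo $4$. It is a theorem in the presence of suitable mirror planes, and it is the standard conjecture for networks without them.

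We prove two results that need no mirror symmetry. One is a rearrangement inequality for Hamiltonians on layered graphs. The other says that on any bipartite periodic graph an optimal periodic field has no curved regular Fermi surface.

We then disprove the conjecture for the Gyroid. Zero field is unstable at equal couplings and throughout the gapless region. For weakly coupled helices we determine the optimal field exactly: on an open set of couplings it has flux $\pi$ through two thirds of the elementary rings. Thus the rule also fails for Kitaev's spin model on this network. On the other hand, we prove the rule for the honeycomb with arbitrary couplings and for the gapped region of the diamond network in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

We consider Hamiltonians on bipartite periodic graphs and ask which magnetic field gives the lowest energy at half filling. Our main interest is in graphs without mirror planes, above all in the chiral Gyroid network.

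Kaufmann, Khlebnikov and Wehefritz--Kaufmann \cite{KKW} explained the zero field degeneracies of the P(rimitive), D(iamond), G(yroid) and honeycomb networks by symmetries which act through re-gaugings. In several physical situations, however, the system chooses the field itself. This is so in the theory of flux phases \cite{HLRW} and in Kitaev's spin model \cite{Kitaev}, where the field takes the values $\pm1$. The zero field band structure then describes the ground state only if zero field minimizes the energy. The Majorana Fermi surface which Hermanns and Trebst \cite{HT} found on the Gyroid graph, there called the hyperoctagon lattice, rests on this premise.

The expected minimizer is given by \emph{Lieb's rule}: an elementary ring carries flux $0$ if its length is $2$ modulo $4$, and flux $\pi$ if its length is $0$ modulo $4$. Lieb \cite{Lieb} proved this by reflection positivity; see also \cite{MN}. His proof needs mirror planes which avoid the vertices and preserve the couplings. The D and G networks have no such planes, and the honeycomb has none unless two of its three couplings agree; see \cite{CMC} for the latter point.

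Lieb and Loss \cite{LL} showed that the rule can fail on finite graphs. For crystal networks in which all elementary rings can obey it simultaneously, it has remained the standard conjecture. It underlies the classification of three-dimensional Kitaev spin liquids \cite{OHT} and is supported by simulations at equal couplings \cite{MKM,Esch}. The recent account \cite{SRH} lists as exceptions only networks whose flux assignment is geometrically frustrated. Competing flux sectors were also seen numerically in \cite{SLLK}, on a network with elementary rings of two lengths.

Our analysis has four parts.

(1) For a graph made of layers we re-gauge whole layers by unitary matrices. This reduces the dependence on the field to the relative position of singular vectors. Theorem \ref{rearrthm} identifies the best position.

(2) We show that a periodic field with a curved regular Fermi surface is never optimal, not even locally (Theorem \ref{fermithm}). This holds for every bipartite periodic graph in every dimension. The mechanism is that of Peierls. The closest earlier work is \cite{HTR}, where it is applied to interactions between the Majorana fermions of \cite{HT}. Here there is no interaction, the couplings are fixed and only the fluxes vary.

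(3) On the Gyroid we single out a field $u_\pi$ with values $\pm1$, compute its characteristic polynomial and compare it with zero field.

(4) We view the Gyroid as an array of helices and expand in the coupling between them. The expansion controls all fields at once, periodic or not, and yields the exact minimizer.

The results for the networks are collected in Theorem \ref{mainthm}. All elementary rings of the Gyroid have length ten, so the rule predicts zero field and there is no frustration. The prediction is nevertheless false. It fails in the whole gapless region, which contains the Hamiltonian of \cite{KKW}. On an open set of couplings the minimizer is $u_\pi$, so the prediction is false for Kitaev's model as well.

For the honeycomb the rule holds for all couplings. For the D network, which carries the spin models of \cite{Ryu,WAH}, we prove it in the entire gapped region. We do not settle the gapless region of D. Nor do we settle the Gyroid at equal couplings with fields restricted to $\pm1$, where the simulations favor zero field.

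\section{General setup}

In this section we define the energy of a field and describe the networks.

\subsection{Graph Hamiltonians and fields}
Let $\G$ be a connected bipartite graph with a free action of $\Z^d$ and finite quotient $\BG$. Fix a coupling $J_e>0$ for each edge of $\BG$ and lift it to $\G$. A \emph{field} assigns a number $u(e)\in U(1)$ to each oriented edge of $\G$, with conjugate values on opposite orientations. It need not be periodic. The Hamiltonian $H_u$ on $\ell^2(V(\G))$ has the matrix entry $J_eu(e)$ along $e$. The zero field is $u_0\equiv1$.

The holonomy $u(\ell)$ of a closed path $\ell$ is the product of the $u(e)$ along it, and its argument is the flux through $\ell$. A re-gauging is a conjugation of $H_u$ by a diagonal unitary. Two fields differ by a re-gauging exactly when all their holonomies agree.

\subsubsection{Energy}
Let $\Lambda_N$ be the union of the translates of a fixed cell by $\{0,\dots,N-1\}^d$, and let $H_{u,N}$ be the restriction of $H_u$ to $\Lambda_N$. Put
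\[
W_N(u)=N^{-d}\tr|H_{u,N}|,\qquad W(u)=\limsup_{N\to\infty}W_N(u).
\]
The spectrum is symmetric, so the ground state energy per cell at half filling is $-W(u)/2$. We call $u$ \emph{optimal} if it maximizes $W$.

We write $\|\cdot\|_1$ for the trace norm. By the triangle inequality, adding an edge $e$ changes $\tr|H|$ by at most $2J_e$. Hence boundary conditions do not affect $W$. Since $\int_0^\infty\log(1+E^2/t^2)\,dt=\pi|E|$, every Hermitian matrix satisfies
\begin{equation}\label{inteq}
\tr|H|=\frac2\pi\int_0^\infty\log|\det(1+iH/t)|\,dt .
\end{equation}
Such a passage from energies to determinants is also used in \cite{LL}.

\subsubsection{Periodic fields}\label{blochpar}
A field is \emph{periodic} if it is invariant under a subgroup $L\subset\Z^d$ of finite index. We may assume that $L$ preserves the two vertex classes $A$ and $B$ of the bipartition. The Bloch matrix is then
\[
\begin{pmatrix}0&T(k)\\T(k)^*&0\end{pmatrix},\qquad T(k)=\sum_eT_e(k),\qquad k\in\R^d .
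\]
Here $e$ runs over the edges of $\G/L$, oriented from $A$ to $B$, and $T_e(k)$ has the single nonzero entry $J_eu(e)e^{ik\cdot\gamma_e}$. The signed sum of the vectors $\gamma_e$ along a closed path is the translation effected by its lift. Up to a positive factor depending only on $L$, $W(u)$ is the mean of $\|T(k)\|_1$.

\subsection{Physical example: wire networks and Kitaev's model}\label{kitaevpar}
The networks are maximal Abelian covers of their quotient graphs. For P the quotient has one vertex and three loops. For G it is the complete graph $K_4$, and we give its three perfect matchings the couplings $x,y,z$. For the $d$-dimensional diamond $D_d$ it has two vertices joined by $d+1$ edges, with couplings $J_0\le\dots\le J_d$. The honeycomb is $D_2$ and the D network is $D_3$. The elementary rings of $D_d$ and G have lengths $6$ and $10$, so Lieb's rule predicts $u_0$ for all of these.

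The honeycomb and G are trivalent, with edges of three types. Kitaev's model couples the spins at the ends of an edge through the Pauli matrix of its type. By \cite{Kitaev} it splits into free fermion sectors labeled by the fluxes of fields with values $\pm1$. The ground state energy per cell of the sector of $u$ is $-W(u)/2$. Finding the ground state sector thus means maximizing $W$ over these fields.

\section{Optimal fields}

\subsection{Re-gauging by layers}
Let $T_1,\dots,T_m$ be complex $n\times n$ matrices. Let $H$ be the Hermitian matrix on the layers $0,\dots,m$, each a copy of $\C^n$, whose only nonzero blocks are $H_{j,j-1}=T_j$ and $H_{j-1,j}=T_j^*$. List the singular values of $T_j$ as $s_j=(s_{j,1},\dots,s_{j,n})$, in decreasing order for odd $j$ and in increasing order for even $j$. Let $H^\sharp$ be obtained by replacing each $T_j$ by $\mathrm{diag}(s_j)$. It is a direct sum of $n$ scalar chains.

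We use two classical facts \cite[Chapters II and III]{Bhatia}. For nonnegative vectors write $a\prec b$ if, for every $k$, the product of the $k$ largest entries of $a$ is at most that of $b$. Horn's inequality says that $s(XY)\prec s(X)s(Y)$, where $s(\cdot)$ lists singular values in decreasing order and the product is entrywise. Moreover $a\prec b$ implies $\prod(1+a_l)\le\prod(1+b_l)$.

\begin{thm}\label{rearrthm}
For all $t>0$ we have $0<\det(t+iH)\le\det(t+iH^\sharp)$. Consequently $\tr|H|\le\tr|H^\sharp|$.
\end{thm}

\begin{proof}
For a positive definite matrix $Q$, let $F_j(Q)$ be the determinant of the restriction of $t+iH$ to the layers $j,\dots,m$, with the diagonal block of layer $j$ replaced by $Q$. Taking Schur complements gives
\[
F_m(Q)=\det Q,\qquad F_{j-1}(Q)=\det Q\cdot F_j(t+T_jQ^{-1}T_j^*).
\]
In particular all $F_j(Q)$ are positive. For the $l$-th chain of $H^\sharp$ the same recursion has the solution $c_{j,l}(q+r_{j,l})$, where $c_{m,l}=1$, $r_{m,l}=0$ and
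\[
c_{j-1,l}=c_{j,l}(t+r_{j,l}),\qquad r_{j-1,l}=\frac{s_{j,l}^2}{t+r_{j,l}} .
\]
Call a vector \emph{$j$-ordered} if it is decreasing for odd $j$ and increasing for even $j$. By downward induction $r_{j-1}$ is $j$-ordered. We claim that
\begin{equation}\label{claimeq}
F_j(Q)\le\prod_lc_{j,l}(q_l+r_{j,l}),
\end{equation}
where $q$ is the $j$-ordered vector of eigenvalues of $Q$.

This is clear for $j=m$. Assume it for $j$. Let $q$ now be the $(j-1)$-ordered vector of eigenvalues of $Q$, and let $\lambda$ be the $j$-ordered vector of eigenvalues of $T_jQ^{-1}T_j^*$. Then
\[
F_{j-1}(Q)\le\prod_lq_l\,c_{j-1,l}\Big(1+\frac{\lambda_l}{t+r_{j,l}}\Big).
\]
Horn's inequality for $T_jQ^{-1/2}$ gives $\lambda\prec s_j^2/q$. Both sides are $j$-ordered, and so is $1/(t+r_j)$. Hence $\lambda/(t+r_j)\prec r_{j-1}/q$, and the second fact gives \eqref{claimeq} for $j-1$.

Taking $j=0$ and $Q=t$ proves the first assertion. The second follows from \eqref{inteq}.
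\end{proof}

\subsection{Fermi surfaces}
Let $u$ be periodic and assume that $T(k)$ is a square matrix. A \emph{regular Fermi sheet} is a connected smooth hypersurface $\Sigma\subset\R^d$ on which $\det T$ vanishes and its differential does not.

\begin{thm}\label{fermithm}
Suppose that $u$ has a regular Fermi sheet which is not contained in a hyperplane. Then there are an edge $e$ of $\G/L$ and $c>0$ with the following property. If $u^\theta$ is obtained by multiplying $u$ by $e^{i\theta}$ on all lifts of $e$, then for small $\theta>0$
\[
W(u^\theta)+W(u^{-\theta})\ge2W(u)+c\,\theta^2\log(1/\theta).
\]
In particular $u$ is not a local maximum of $W$.
\end{thm}

\begin{proof}
Let $k_0\in\Sigma$. The differential of $\det T$ is nonzero, so $T(k_0)$ has corank one. Near $k_0$ choose smooth unit eigenvectors $f$ of $TT^*$ and $g$ of $T^*T$ for the lowest eigenvalue. Then $Tg=\sigma f$ for a smooth function $\sigma$, and $T$ maps $g^\perp$ isomorphically onto $f^\perp$. Hence $\det T$ is $\sigma$ times a nonvanishing smooth function. It follows that $\sigma$ is a real defining function of $\Sigma$ times a nonvanishing smooth function. After changing the phase of $f$ we may assume that $\sigma$ is real.

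Put $\xi_e=f^*T_eg$. On $\Sigma$ we have $Tg=0$ and $f^*T=0$. Therefore the sum of the $\xi_e$ over the edges at any vertex is zero there, and
\begin{equation}\label{veleq}
0\ne\nabla\sigma=i\sum_e\xi_e\gamma_e .
\end{equation}

Suppose that all $\xi_e$ are purely imaginary on $\Sigma$ near $k_0$. The numbers $\im\xi_e(k_0)$ form a real $1$-cycle on $\G/L$. It is a linear combination of closed paths in its support. By \eqref{veleq} one of these paths has a translation vector $\gamma\ne0$. Multiply $\xi_e$ over its edges from $A$ to $B$ and $\bar\xi_e$ over its edges from $B$ to $A$. The components of $f$ and $g$ enter only through their squared moduli. So near $k_0$ the product is a positive function times a nonzero constant times $e^{ik\cdot\gamma}$. On $\Sigma$ it is real, being a product of an even number of imaginary factors. Hence $k\cdot\gamma$ is constant on $\Sigma$ near $k_0$.

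As $\Sigma$ is connected and lies in no hyperplane, this cannot happen at every $k_0$. We can thus choose $k_0$, an edge $e$ and $\delta>0$ such that $|\re\xi_e|\ge\delta$ on a neighborhood $U$ of $k_0$ in $\R^d$.

The matrices of $u^{\pm\theta}$ are $T_\pm+O(\theta^2)$, uniformly in $k$, where $T_\pm=T\pm i\theta T_e$. By convexity,
\[
\Delta(k):=\|T_+\|_1+\|T_-\|_1-2\|T\|_1\ge0
\]
everywhere. On $U$ we use the pinching inequality
\[
\|X\|_1\ge|f^*Xg|+\|(1-ff^*)X(1-gg^*)\|_1,
\]
which is an equality for $X=T$. Applying convexity to its last term gives
\[
\Delta\ge|\sigma+i\theta\xi_e|+|\sigma+i\theta\bar\xi_e|-2|\sigma|
\ge2\sqrt{\sigma^2+\theta^2\delta^2}-2|\sigma| .
\]
Take $\sigma$ as one of the coordinates near $k_0$. The integral of the right side is then at least a positive multiple of $\theta^2\log(1/\theta)$, which absorbs the $O(\theta^2)$ error.
\end{proof}

\section{Calculations and results for the networks}\label{calcpar}

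The field $u_\pi$ in the following theorem is defined in \S\ref{coordpar}. It takes the values $\pm1$ and has flux $\pi$ through two thirds of the ten-rings.

\begin{thm}\label{mainthm}
Lieb's rule fails on the Gyroid in the following cases.
\begin{enumerate}
\item[(G1)] If $x,y,z$ satisfy the strict triangle inequalities, then there are periodic fields $u$ arbitrarily close to $u_0$ with $W(u)>W(u_0)$.
\item[(G2)] If $x=y=1$ and $0<z\le1/20$, then $W(u_\pi)\ge W(u_0)+z^2/400$.
\item[(G3)] There is an explicit real analytic function $\Phi$ on $(2,\infty)$, positive near $2$ and negative near $\infty$, with the following property. Let $x\ne y$, put $s=x/y+y/x$, and let $z$ be sufficiently small. If $\Phi(s)>0$, then $u_\pi$ is optimal among all fields. If $\Phi(s)<0$, then $u_0$ is. In either case there is no other optimal periodic field, up to re-gauging.
\end{enumerate}
The rule holds for the diamond networks in the following cases.
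\begin{enumerate}
\item[(D)] On $D_d$ the field $u_0$ is optimal whenever $J_d\ge J_0+\dots+J_{d-1}$.
\item[(H)] On the honeycomb $u_0$ is optimal for all couplings.
\end{enumerate}
\end{thm}

The function $\Phi$ has finitely many zeros, and away from them the bound on $z$ in (G3) is locally uniform in $(x,y)$. By \S\ref{kitaevpar} we obtain:

\begin{cor}
For a nonempty open set of couplings, the ground state sector of Kitaev's model on the Gyroid is that of $u_\pi$. The sector given by Lieb's rule then has strictly larger energy per cell.
\end{cor}

\subsection{Gyroid}

\subsubsection{Helices and rings}\label{coordpar}
The edges of types $x$ and $y$ form a four-cycle in $K_4$, which lifts to helices indexed by $r\in\Z^2$. We write the vertices as $(r;n)$ with $n\in\Z$. The edge from $(r;n)$ to $(r;n+1)$ has coupling $x$ for even $n$ and $y$ for odd $n$. The edges of type $z$, which we call \emph{rungs}, are
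\[
(r;4j)\sim(r+e_1;4j+2),\qquad(r;4j+1)\sim(r+e_2;4j+3).
\]
We call $j$ their \emph{height}. A cell consists of the four vertices $(r;4j),\dots,(r;4j+3)$.

Two rungs of consecutive heights between the same two helices bound a ten-ring, which we call a \emph{ladder ring}. Another ten-ring is
\begin{equation}\label{ringeq}
\begin{aligned}
\ell_0:\quad&(0;0),\ (e_1;2),\ (e_1;1),\ (e_1+e_2;3),\ (e_1+e_2;2),\\
&(e_2;0),\ (e_2;-1),\ (0;-3),\ (0;-2),\ (0;-1).
\end{aligned}
\end{equation}
It projects to a unit square of $\Z^2$, and its passages along helices have lengths $1,1,1,3$. There are six ten-rings per cell. Two are ladder rings, and four are like $\ell_0$, according to the position of the long passage.

Define $u_\pi=(-1)^{r_1}$ on the rungs in direction $e_2$, and $u_\pi=1$ on all other edges. Its holonomy is $1$ on ladder rings and $-1$ on every closed path which projects to a unit square. Physically it is a constant field along the helices, with half a flux quantum per helix.

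\subsubsection{Characteristic polynomials}
Use Bloch waves $e^{i(k_1r_1+k_2r_2+n\varphi/4)}$ times functions of $n$ modulo $4$, and order the residues as $0,2,1,3$. Put $a=k_1+\varphi/2$, $b=k_2+\varphi/2$, $\omega=e^{i\varphi/4}$ and
\[
A=\begin{pmatrix}0&e^{ia}\\e^{-ia}&0\end{pmatrix},\quad
B=\begin{pmatrix}0&e^{ib}\\e^{-ib}&0\end{pmatrix},\quad
K=\begin{pmatrix}x\omega&y\bar\omega\\y\bar\omega&x\omega\end{pmatrix}.
\]
For $u_\pi$ the two magnetic shifts in $r$ anticommute. In a doubled cell they become $e^{ik_1}\tau$ and $e^{ik_2}\tau'$, with two distinct Pauli matrices $\tau,\tau'$. The Bloch matrices of $u_0$ and $u_\pi$ are therefore
\[
h_0=\begin{pmatrix}zA&K\\K^*&zB\end{pmatrix},\qquad
h_\pi=\begin{pmatrix}zA\otimes\tau&K\otimes1\\K^*\otimes1&zB\otimes\tau'\end{pmatrix}.
\]
With $\langle\cdot\rangle$ the mean over $a,b,\varphi$, we have $W(u_0)=\langle\tr|h_0|\rangle$ and $W(u_\pi)=\frac12\langle\tr|h_\pi|\rangle$.

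\begin{lem}\label{detlem}
Put $\kappa=|\det K|^2=x^4+y^4-2x^2y^2\cos\varphi$ and
\begin{gather*}
\alpha=(E^2-z^2)^2+\kappa-2E^2(x^2+y^2),\\
m_1=4Exyz\cos\tfrac\varphi2\cos a,\qquad m_2=4Exyz\cos\tfrac\varphi2\cos b,\\
m_3=2z^2\big(x^2\cos(a-b)+y^2\cos(a+b)\big).
\end{gather*}
Then
\begin{align*}
\det(E-h_0)&=\alpha-m_1-m_2-m_3,\\
\det(E-h_\pi)&=\alpha^2-m_1^2-m_2^2+m_3^2-4\kappa z^4 .
\end{align*}
\end{lem}

\begin{proof}
Put $w=(E^2-z^2)^2$. By continuity we may assume $w\kappa\ne0$. Consider
\[
M_0=E^2KK^*,\ \ M_1=EzKK^*A,\ \ M_2=EzKBK^*,\ \ M_3=z^2KBK^*A .
\]
Their traces are $m_0:=2E^2(x^2+y^2)$, $m_1$, $m_2$ and $m_3$. Their determinants are $E^4\kappa$, $-E^2z^2\kappa$, $-E^2z^2\kappa$ and $z^4\kappa$.

Since $A$ and $B$ are traceless involutions, a Schur complement gives $\det(E-h_0)=w^{-1}\det(w-M)$ with $M=K(E+zB)K^*(E+zA)=\sum M_i$. As $\det M=\kappa w$, the first formula follows.

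In the same way $\det(E-h_\pi)=w^{-2}\det(w-M)$ for the $4\times4$ matrix
\[
M=K(E+zB\tau')K^*(E+zA\tau)=M_0+M_1\tau+M_2\tau'+M_3\tau'\tau,
\]
where we omit the tensor signs. Here $\tr M=2m_0$ and $\det M=\kappa^2w^2$. From
\[
wM^{-1}=(E-zA\tau)(K^*)^{-1}(E-zB\tau')K^{-1}
\]
we get $\tr M^{-1}=2m_0/(\kappa w)$. Using $(\tau'\tau)^2=-1$ and $\tr M_i^2=m_i^2-2\det M_i$,
\[
\tfrac12\tr M^2=m_0^2+m_1^2+m_2^2-m_3^2-2\kappa(w-2z^4).
\]
These four quantities determine the characteristic polynomial of $M$:
\[
w^{-2}\det(w-M)=w^2-2m_0w+\big(2m_0^2-\tfrac12\tr M^2\big)-2m_0\kappa+\kappa^2 .
\]
Since $\alpha=w+\kappa-m_0$, this is the second formula.
\end{proof}

\subsubsection{The gapless region: proof of (G1)}
The bipartition is given by the parity of $n+r_1+r_2$. Let $L$ be the subgroup of index two which preserves it. Each vertex of $K_4$ has one lift in each class of $\G/L$, so the matrix $T$ of \S\ref{blochpar} for $u_0$ can be taken to be $h_0$. By Lemma \ref{detlem},
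\[
\begin{aligned}
\det h_0={}&x^4+y^4+z^4-2x^2y^2\cos\varphi\\
&-2x^2z^2\cos(a-b)-2y^2z^2\cos(a+b).
\end{aligned}
\]
This real function has positive mean. Its value at the origin is
\[
-(x+y+z)(-x+y+z)(x-y+z)(x+y-z)<0 .
\]
Its zero set therefore separates $\R^3$. Its critical points form a discrete set, so there is a regular Fermi sheet.

If this sheet lay in a plane, then by analyticity $\det h_0$ would vanish on the whole plane. On the plane, two of the functions $\varphi$, $a-b$, $a+b$ have independent differentials. The differential of the third can agree up to sign with at most one of them. So one of the cosines cannot cancel, a contradiction. Theorem \ref{fermithm} now gives (G1).\qed

\subsubsection{The line $x=y$: proof of (G2)}
Let $x=y=1$ and $E=it$, and put $S=|\sin\frac\varphi2|$ and $C=\cos\frac\varphi2$. Then $\kappa=4S^2$ and $\alpha=(t^2+z^2)^2+4S^2+4t^2$. Lemma \ref{detlem} gives
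\[
|\det(it-h_0)|^2=\mu-\nu,\qquad\det(it-h_\pi)=\mu-16S^2z^4,
\]
where
\begin{align*}
\mu&=\alpha^2+16t^2z^2C^2(\cos^2a+\cos^2b)+16z^4\cos^2a\cos^2b,\\
\nu&=8z^2(\alpha-4t^2C^2)\cos a\cos b .
\end{align*}
The shift $a\mapsto a+\pi$ fixes $\mu$ and changes the sign of $\nu$. By \eqref{inteq} we therefore have $W(u_\pi)-W(u_0)=I_+-I_-$, with
\begin{align*}
I_+&=-\frac1{2\pi}\int_0^\infty\Big\langle\log\Big(1-\frac{\nu^2}{\mu^2}\Big)\Big\rangle dt,\\
I_-&=-\frac1\pi\int_0^\infty\Big\langle\log\Big(1-\frac{16S^2z^4}\mu\Big)\Big\rangle dt .
\end{align*}

For $I_+$ we use $-\log(1-p)\ge p$, together with $\mu\le(\alpha+4z^2)^2$ and $\alpha-4t^2C^2\ge4S^2$. The distribution of $S$ has density at least $2/\pi$ on $[0,1]$. Averaging over $a$ and $b$ gives
\[
I_+\ge\frac1{\pi^2}\int_0^\infty\!\!\int_0^1\frac{256\,z^4S^4}{(\alpha+4z^2)^4}\,dS\,dt .
\]
Restrict to the quarter disc $\varrho^2:=S^2+t^2\le16z^2$. For $z\le1/20$ we have $\alpha+4z^2\le4.05\,(\varrho^2+z^2)$ there. In polar coordinates,
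\begin{align*}
I_+&\ge\frac{z^4}{\pi^2}\Big(\frac4{4.05}\Big)^4\,\frac{3\pi}{16}\int_0^{4z}\frac{\varrho^5\,d\varrho}{(\varrho^2+z^2)^4}\\
&=\frac{z^2}{32\pi}\Big(\frac4{4.05}\Big)^4\Big(\frac{16}{17}\Big)^3>0.0078\,z^2 .
\end{align*}

For $I_-$ we use $\mu\ge(4S^2+z^4+4t^2)^2$, which gives
\[
1-\frac{16S^2z^4}\mu\ge\frac{\big((2S+z^2)^2+4t^2\big)\big((2S-z^2)^2+4t^2\big)}{(4S^2+z^4+4t^2)^2}.
\]
Integrating the logarithm over $t$ yields
\[
I_-\le\Big\langle\sqrt{4S^2+z^4}-\max(2S,z^2)\Big\rangle\le\Big\langle\frac{z^4}{2\max(2S,z^2)}\Big\rangle .
\]
Here $S=\sin(\pi p/2)\ge p$ with $p$ uniform in $[0,1]$. Hence
\[
I_-\le\frac{z^4}4\Big(1+\log\frac2{z^2}\Big)<0.0049\,z^2
\]
for $z\le1/20$. This proves (G2).\qed

\begin{rmk}
At $E=0$ we have $\det h_\pi=(4S^2-z^4)^2+16z^4\cos^2a\cos^2b$. So $u_\pi$ replaces the Fermi surface of $u_0$ by nodal lines.
\end{rmk}

\subsubsection{Weakly coupled helices: proof of (G3)}
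By symmetry and scaling we assume $x>y$ and $xy=1$, so that $s=x^2+y^2$. Below $C$ denotes constants which depend only on $s$, locally uniformly. The helices contain no cycles, so we can re-gauge any field to be $1$ on them. Then $H_u=R+zV$, where $R$ is the Hamiltonian of the helices and $V$ carries the phases of the rungs.

{\sc The resolvent of a helix.} Put $\sigma=t^2+s$ and $\Delta=\sqrt{\sigma^2-4}$, and define $\rho\in(0,y/x]$ by $\rho+\rho^{-1}=\sigma$. The kernel of $(t^2+R^2)^{-1}$ at distance $2l$ along a helix is $(-\rho)^l/\Delta$. Hence $G_t=(it-R)^{-1}=-(it+R)(t^2+R^2)^{-1}$ has the kernel
\begin{equation}\label{greeneq}
-\frac{(-\rho)^l}\Delta\cdot
\begin{cases}
it&\text{at distance $2l$,}\\
x-y\rho&\text{at distance $2l+1$, first edge of type $x$,}\\
y-x\rho&\text{at distance $2l+1$, first edge of type $y$.}
\end{cases}
\end{equation}
At distance $p$ its modulus is at most $C\lambda^p/(1+t)$, where $\lambda=\sqrt{y/x}<1$.

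{\sc Expansion in loops.} A \emph{loop} $\ell$ of order $n$ is a sequence of $n$ oriented rungs in which each rung starts on the helix where the preceding one ends, cyclically. We complete it to a closed path by $n$ passages along helices, of total length $|\ell|$. Its projection to $\Z^2$ is closed, so $n$ is even. Its weight is
\[
c(\ell)=-\frac2{\pi n}\int_0^\infty\prod_{\text{passages}}G_t\;dt .
\]
The closed path has even length, so the number of passages of even length is even. Hence $c(\ell)$ is real. Also $|c(\ell)|\le C^n\lambda^{|\ell|}$. Up to translation, a loop is determined by the residue of its first vertex modulo $4$ and the signed lengths of its passages. Therefore
\begin{equation}\label{sumeq}
\sum_{\ell\text{ of order }n}|c(\ell)|\,(n+|\ell|)^4\le C^n .
\end{equation}
Here and below, sums over loops run over one representative of each translation class. Write $[\,\cdot\,]$ for the mean over the translates of a closed path by $\{0,\dots,N-1\}^3$. We claim that for small $z$, uniformly in $u$,
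\begin{equation}\label{loopeq}
W_N(u)=N^{-3}\tr|R_N|+\sum_\ell z^{n(\ell)}c(\ell)\,[\re u(\ell)]+o(1).
\end{equation}

Indeed, the helix segments in $\Lambda_N$ begin and end with edges of type $x$, so $|R_N|\ge x-y$. By \eqref{inteq},
\[
\tr|H_{u,N}|-\tr|R_N|=-\frac2\pi\sum_{n\ge2}\frac{z^n}n\int_0^\infty\re\tr\big((it-R_N)^{-1}V_N\big)^n\,dt .
\]
The term $n=1$ vanishes because rungs join different helices. The $n$-th trace is at most $4N^3(t^2+(x-y)^2)^{-n/2}$ in modulus. For fixed $n$ and $t$, approximate the resolvent uniformly by polynomials. This shows that the trace equals, up to $o(N^3)$, the sum of the diagonal entries of $(G_tV)^n$ over $\Lambda_N$. Dominated convergence gives \eqref{loopeq}.

{\sc Square loops.} Call a loop \emph{square} if it has order $4$ and projects to a unit square. There are eight choices of first rung and orientation, and they contribute equally. So we can write
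\[
\sum_{\ell\text{ square}}c(\ell)=-\frac4\pi\,\Phi(s),
\]
where $\Phi(s)$ is the integral over $t$ of the sum of $\prod G_t$ for one such choice.

Take the orientation opposite to \eqref{ringeq}. The passages then have signed lengths $4j_i+1$, subject only to $j_1+\dots+j_4=-1$. Two of them start at even and two at odd positions on their helices. By \eqref{greeneq} their generating functions $\sum_jG_t\,\zeta^j$ are
\[
-\frac{(x-y\rho)P-\rho(y-x\rho)Q}\Delta\quad\text{and}\quad-\frac{(y-x\rho)P-\rho(x-y\rho)Q}\Delta,
\]
where $P=(1-\rho^2\zeta)^{-1}$, $Q=(\zeta-\rho^2)^{-1}$ and $|\zeta|=1$. Put $\eta=s\sigma-4$. Then $(x-y\rho)(y-x\rho)=\rho t^2$ and $(x-y\rho)^2+(y-x\rho)^2=\rho\eta$. The required sum is thus the residue at $\zeta=\rho^2$ of
\[
\rho^2\Delta^{-4}\big(t^2(P^2+\rho^2Q^2)-\rho\eta PQ\big)^2 .
\]
The residues of $P^3Q$, $P^2Q^2$ and $PQ^3$ are $1$, $2\rho^2$ and $\rho^4$, each divided by $(1-\rho^4)^3=(\rho^2\sigma\Delta)^3$. Using $\rho^3+\rho^{-3}=\sigma^3-3\sigma$ we find
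\begin{equation}\label{Phieq}
\Phi(s)=2\int_0^\infty\frac{\eta^2+2t^4-(\sigma^3-3\sigma)\,t^2\eta}{\sigma^3(\sigma^2-4)^{7/2}}\,dt .
\end{equation}

This function is real analytic for $s>2$. Let $\varepsilon=s-2\to0$. The range $t\ge1$ contributes $O(1)$, and for $t\le1$ the integrand is $O((\varepsilon+t^2)^{-3/2})$. Substituting $t=\sqrt\varepsilon\,p$ gives
\[
\lim_{s\to2}(s-2)\Phi(s)=\frac1{256}\int_0^\infty\frac{8+4p^2+p^4}{(1+p^2)^{7/2}}\,dp>0 .
\]
Similarly, substituting $t=\sqrt s\,p$ gives
\[
\lim_{s\to\infty}s^{7/2}\Phi(s)=-2\int_0^\infty\frac{p^2\,dp}{(1+p^2)^6}<0 .
\]

{\sc Comparison with an arbitrary field.} Let $u_*=u_\pi$ if $\Phi(s)>0$, and $u_*=u_0$ if $\Phi(s)<0$. Write an arbitrary field as $u=u_*v$. Since $u_*(\ell)=\pm1$, equation \eqref{loopeq} gives
\begin{equation}\label{diffeq}
W_N(u_*)-W_N(u)=\frac12\sum_\ell z^{n(\ell)}c(\ell)\,u_*(\ell)\,\big[\,|1-v(\ell)|^2\big]+o(1).
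\end{equation}
Let $X$ be the sum of $[\,|1-v|^2]$ over the two classes of ladder rings, and let $Y=[\,|1-v(\ell_0)|^2]$.

Consider a loop $\ell$ of order $n$. Using ladder rings, move all its rungs to the height of the first one. What remains is the holonomy of a closed walk of length $n$ in $\Z^2$, which is a product of at most $n^2$ holonomies of unit squares. Each of these is the holonomy of a translate of $\ell_0$ times boundedly many ladder holonomies. Thus $v(\ell)$ is a product of at most $C(n+|\ell|)^2$ holonomies of ladder rings and of translates of $\ell_0$, or their inverses. No translate of $\ell_0$ is needed if the projection of $\ell$ retraces itself. Exactly one is needed if $\ell$ is square.

For unit complex numbers $|1-v_1v_2|\le|1-v_1|+|1-v_2|$. The Cauchy--Schwarz inequality therefore gives, up to $o(1)$,
\[
\big[\,|1-v(\ell)|^2\big]\le C(n+|\ell|)^4(X+Y).
\]
The term $Y$ can be omitted if the projection retraces itself. For square loops we get, up to $o(1)$,
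\[
\Big|\big[\,|1-v(\ell)|^2\big]-Y\Big|\le C(4+|\ell|)^4\big(X+\sqrt{XY}\big).
\]

We now estimate \eqref{diffeq} order by order, using \eqref{sumeq}.

A loop of order $2$ has two passages of the same length $4l$. Then $u_*(\ell)=1$, and by \eqref{greeneq}
\[
c(\ell)=\frac1\pi\int_0^\infty t^2\rho^{4l}\Delta^{-2}\,dt>0 .
\]
Keeping only the ladder rings, these loops contribute at least $c_1z^2X$ with $c_1>0$.

The square loops contribute at least $\frac2\pi|\Phi(s)|z^4Y-Cz^4(X+\sqrt{XY})$, by the choice of $u_*$. The other loops of order $4$ have retracing projections and contribute at least $-Cz^4X$. For small $z$, all higher orders together contribute at least $-Cz^6(X+Y)$.

Finally $2z^4\sqrt{XY}\le z^3X+z^5Y$. For small $z$ we conclude that
\[
W_N(u_*)-W_N(u)\ge\frac{c_1}2z^2X+\frac{|\Phi(s)|}\pi z^4Y-o(1).
\]
So $u_*$ is optimal. If $u$ is periodic and optimal, then $v$ has trivial holonomy on all ladder rings and on all translates of $\ell_0$. It then has trivial holonomy on every closed path, and $u$ is a re-gauging of $u_*$.\qed

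\begin{rmk}
By \eqref{greeneq} every ten-ring has positive weight and favors zero flux, just as the rule says. The square loops of length $16$, $20,\dots$ have negative weight. As $y/x\to1$ the resolvent decays slowly along the helices, and these long loops prevail.
\end{rmk}

\subsection{The P case}
The coordinate planes between the vertices are mirror planes for all three couplings. Lieb's theorem \cite{Lieb,MN} applies and gives flux $\pi$ through every square.

\subsection{The D case}\label{Dpar}
We prove (D). Write the vertices of $D_d$ as $A_r,B_r$ with $r\in\Z^d$. The edge of type $0$ joins $A_r$ to $B_r$, and that of type $j\ge1$ joins $A_r$ to $B_{r+e_j}$. Each slice $r_d=\mathrm{const}$ of $\Lambda_N$ consists of a $B$-layer and an $A$-layer. So $H_{u,N}$ has the form required in Theorem \ref{rearrthm}. The odd blocks are the hopping matrices $T$ within the $N$ slices. The even blocks are $J:=J_d$ times unitaries.

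Each chain of $H^\sharp$ has couplings $s_1,J,s_2,J,\dots,s_N$, where $s_j$ is a singular value of the $j$-th slice. By the three-term recursion, its determinant $\det(t+iH)$ is the upper left entry of the product of the matrices
\[
\begin{pmatrix}t^2+s_j^2&tJ\\tJ&J^2\end{pmatrix}.
\]
It is at most the product of their norms. These matrices are positive semidefinite, with trace $t^2+s_j^2+J^2$ and determinant $s_j^2J^2$. By Jensen's formula the logarithm of the norm is the mean over $k$ of $\log(t^2+|s_j+Je^{ik}|^2)$. Theorem \ref{rearrthm} and \eqref{inteq} now give
\[
\tr|H_{u,N}|\le2\sum_{\text{slices}}\tr F(|T|),\qquad F(s)=\int_0^{2\pi}|s+Je^{ik}|\,\frac{dk}{2\pi}.
\]

By hypothesis $\|T\|\le J$. For $s\le J$, Parseval's identity for $(1+se^{ik}/J)^{1/2}$ gives
\[
F(s)=J\sum_{n\ge0}\binom{1/2}n^2(s/J)^{2n}.
\]
All coefficients are positive. Now $\tr(T^*T)^n$ is a sum over closed walks in the slice. Dropping the phases and the boundary shows that it is at most $N^{d-1}$ times the mean of $|J_0+J_1e^{ik_1}+\dots+J_{d-1}e^{ik_{d-1}}|^{2n}$. Summing the series, $W_N(u)$ is at most twice the mean of $|J_0+J_1e^{ik_1}+\dots+J_de^{ik_d}|$. This is $W(u_0)$.\qed

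\subsection{The honeycomb case}
We prove (H), with the layers of \S\ref{Dpar} for $d=2$. Each slice is a zigzag path. Close it to a ring by one edge of type $1$, whose phase is chosen so that the ring has trivial holonomy. This changes $\tr|H_{u,N}|$ by at most $2J_1N$.

Whatever the field, the odd blocks now have the singular values $|J_0+J_1e^{2\pi il/N}|$, $0\le l<N$, and all singular values of the even blocks equal $J_2$. So $H^\sharp$ does not depend on $u$. For $u_0$ all blocks are circulant. The Fourier transform along the rings splits the Hamiltonian into scalar chains, and re-gauging each chain turns it into $H^\sharp$. Theorem \ref{rearrthm} therefore gives
\[
\tr|H_{u,N}|\le\tr|H_{u_0,N}|+4J_1N
\]
for every field $u$.\qed

\begin{rmk}
The same proof allows the three couplings to vary from slice to slice, since $|J_0+J_1e^{ik}|$ is always an increasing function of $\cos k$. By the product formula for $\cosh$, the determinant inequality also shows that zero field minimizes the free energy per cell at every temperature.
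\end{rmk}

\section{Conclusion}
Mirror symmetry is not what makes Lieb's rule true on the honeycomb. It is enough that the singular values of the layers are independent of the field and that zero field aligns them in the best way. On the Gyroid the rule is false although every elementary ring can obey it. In the gapless region the reason is the Fermi surface of the zero field Hamiltonian. For weakly coupled helices long loops outweigh the elementary rings, and Kitaev's model has a ground state sector different from the one assumed in \cite{HT,OHT}.

Several questions remain open. We do not know the optimal field on the Gyroid at equal couplings. If it is periodic, Theorem \ref{fermithm} forbids it a curved regular Fermi surface, and the methods of \cite{KKW} could be used to locate the degeneracies that remain. It would also be good to know how far the phase of $u_\pi$ extends towards equal couplings, and whether $\Phi$ has only one zero. Finally, we expect the rule to hold on the D network for all couplings, but the power series of \S\ref{Dpar} does not reach its gapless region.

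\end{document}
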